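# A short proof of the Stabilizer Theorem and of the existence of Lie models for piecewise hyperdefinable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodríguez Fanlo extended Hrushovski's Stabilizer Theorem and Lie model theorem to piecewise hyperdefinable groups. We give short proofs of both extensions. The proof of the Stabilizer Theorem uses only coheirs, Ramsey's theorem and compactness. Its main step is that the set $p\cdot\mathrm{St}(p)$ is invariant under left multiplication by $\mathrm{St}(p)$. The proof also removes the remaining right-invariance hypothesis from the theorem.

## 1. Setting and results

### Setting

We work in the setting of [RF]. The $\mathcal L$-structure $\mathfrak M$ is $\kappa$-saturated and strongly $\kappa$-homogeneous, with $\kappa$ a strong limit cardinal. *Small* means of size less than $\kappa$. Fix $N\prec\mathfrak M$ and a cardinal $\lambda$ with $|N|+|\mathcal L|<\lambda\le\kappa$. Unless stated otherwise, types, invariance, indiscernibility and conjugacy under automorphisms (written $\equiv$) are over $N$.

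A group $G$ is *piecewise $N$-hyperdefinable* if it is a directed union of a small family of *pieces* $Z/E$. Here $Z$ and the equivalence relation $E$ are type-definable over $N$, as are the inclusions between pieces. Multiplication and inversion must send pieces into pieces by maps type-definable over $N$.

A subset of $G$ is *type-definable* if it lies in a piece and its set of representatives is type-definable. It is *piecewise type-definable* if it meets each piece in a type-definable set. By compactness, products, inverses and translates of type-definable sets are type-definable. We identify $\mathrm{tp}(g/B)$ with the orbit of $g$ under $\mathrm{Aut}(\mathfrak M/B)$. When an element of $G$ serves as a parameter, as a term of an indiscernible sequence, or as a realisation of a coheir, we use a real representative. A set $X$ is *symmetric* if $1\in X=X^{-1}$.

Let $\mu$ be an ideal of subsets of $G$ type-definable over fewer than $\lambda$ parameters. Such a set is *wide* if it is not in $\mu$. An element $g$ is *wide over $a$* if $\mathrm{tp}(g/Na)$ is wide. We assume that $\mu$ is invariant under $\mathrm{Aut}(\mathfrak M/N)$ and under left translations. We also assume that it is *locally atomic*: a wide set type-definable over $Na$, with $|a|<\lambda$, contains an element wide over $a$. In particular, every wide set contains an element wide over any prescribed finite tuple.

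A set $M$ type-definable over $N$ is *medium* if the following holds.

> **(S1)** If $(a_i)_{i<\omega}$ is an indiscernible sequence of tuples of length less than $\lambda$, and $Q(a_0)\subseteq M$ is wide and type-definable over $Na_0$, then $Q(a_0)\cap Q(a_1)$ is wide.

Subsets of such an $M$ are also called medium. In [RF] the $a_i$ may be hyperimaginary. This gives the same notion, since by Ramsey's theorem and homogeneity an indiscernible sequence of hyperimaginaries has an indiscernible sequence of representatives.

For a wide type $p$, put
$$\mathrm{St}(p)=\{g\in G: p\cap gp\text{ is wide}\},\qquad \mathrm{Stab}(p)=\langle\mathrm{St}(p)\rangle .$$
Thus $up\cap vp$ is wide exactly when $u^{-1}v\in \mathrm{St}(p)$. The set $\mathrm{St}(p)$ is symmetric, invariant and contained in $pp^{-1}$.

### The main theorem

**Theorem A (Stabilizer Theorem).** *Let $G=\bigcup_m X^m$, where $X$ is symmetric and type-definable over $N$, and $X^3$ is medium. Let $p\subseteq X$ be a wide type and put $S=\mathrm{Stab}(p)$. Then*
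$$S=\mathrm{St}(p)^2=(pp^{-1})^2 .$$
*This is a wide, medium, normal subgroup of small index, type-definable over $N$, with no proper invariant subgroup of small index. Moreover:*

* *(a) $pS=p\,\mathrm{St}(p)=ppp^{-1}$ is a single coset of $S$;*
* *(b) every wide type contained in $S$ is contained in $\mathrm{St}(p)$;*
* *(c) $Sp=pp^{-1}p$.*

This contains all of [RF, Theorem 3.25]. Section 5 proves the existence of Lie cores, the Lie model theorem and the Rough Lie Model Theorem [RF, Theorems 2.34, 3.29, 3.31]. Section 6 proves the two-sided variant [RF, Corollary 3.24].

### Previous proofs

Hrushovski [H, Theorems 3.5 and 4.2] proved the original results for definable sets. Montenegro, Onshuus and Simon [MOS, Theorem 2.12 and Propositions 2.13–2.14] simplified the proof of the Stabilizer Theorem, assuming that $X^4$ is medium. Rodríguez Fanlo [RF] treated piecewise hyperdefinable groups, assuming only that $X^3$ is medium and using right invariance only for (c).

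These are the simplest proofs I know for an abstract ideal. They rest on forking and on the stationarity theorem for stable relations [H, Lemmas 2.2–2.3]. In [MOS] and [RF], one constructs a second wide type $q\subseteq\mathrm{St}(p)$, compares $\mathrm{Stab}(q)$ with $\mathrm{St}(p)$, and deduces that the two stabilizers agree. Normality is proved afterwards by bounded-index arguments.

Massicot and Wagner [MW], and Rodríguez Fanlo and Wagner [RW], obtain a type-definable subgroup by a different method. It uses the numerical values of a measure or rough measure, so it does not give Theorem A.

### What is new

1. **A shorter route.** We prove normality first, by one identity. We then show that $p\,\mathrm{St}(p)$ is invariant under $S$, which gives
$$Sp\subseteq p\,\mathrm{St}(p)\subseteq ppp^{-1}\subseteq pS=Sp .$$
No forking calculus, stationarity theorem, second stabilizer or Erdős–Rado argument is needed.
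2. **A stronger conclusion.** Part (c) holds without right invariance, which both [MOS] and [RF] assume for it.
3. **A shorter proof of local compactness.** One Ruzsa covering replaces the comparison of minimal covers in the Generic Set Lemma [RF, Theorem 2.22].

As in [H] and [RF], we pass from locally compact groups to Lie groups by the Gleason–Yamabe theorem. No result of [H], [MOS] or [RF] is used. The intermediate Theorem 3.23 of [RF] is bypassed rather than reproved. We do not revisit that paper's results on the aperiodic component or its quantitative variants.

## 2. Standard tools

We use the following textbook facts [TZ].

**(F1)** Every type over $N$ has a global coheir $r$, which is invariant. A *Morley sequence* of $r$, that is, a sequence with $a_n\models r|Na_{<n}$, is indiscernible. In particular, if $u\equiv v$, there are $c_1,c_2,\dots$ such that both $u,c_1,c_2,\dots$ and $v,c_1,c_2,\dots$ are indiscernible.

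**(F2)** An invariant equivalence relation with a small number of classes identifies any two conjugate elements. This follows from (F1), since an indiscernible sequence of pairwise inequivalent elements could be stretched to any small length.

Applying (S1) repeatedly to consecutive blocks of lengths $1,2,4,\dots$ shows that, under its hypotheses,
$$Q(a_0)\cap\dots\cap Q(a_n)\ \text{ is wide for every }n. \tag{1}$$

We also use the following observation, which appears as [RF, Lemma 3.11].

**(F3)** *If $U\neq\emptyset$ and $W$ are type-definable over $N$ and $UW$ is medium, then $W$ is medium.*

To see this, let $(a_i)$ be indiscernible and let $Q(a_0)\subseteq W$ be wide. Choose $y\in U$ whose type over $N(a_i)_{i<\omega}$ is finitely satisfiable in $N$. Then $(y,a_i)_i$ is indiscernible, since a formula in $y$ witnessing the contrary would be satisfied in $N$. By (S1) in $UW$, the set $yQ(a_0)\cap yQ(a_1)$ is wide. Hence $Q(a_0)\cap Q(a_1)$ is wide.

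## 3. Two lemmas

In this section $V,W\subseteq G$ are type-definable over $N$.

The first lemma says that a wide intersection stays wide when one translate is moved into general position. It is known in substance as a consequence of equationality and stationarity; see [H, Remark 2.4 and Lemma 2.10] and [MP, Remark 2.1]. We prove it directly.

**Lemma 1.** *Suppose that $aV\cap bW$ is wide and medium. If $c\equiv b$ is wide over $a$ and $\mathrm{tp}(c/N)$ is medium, then $aV\cap cW$ is wide.*

*Proof.* Let $M\supseteq aV\cap bW$ be medium and type-definable over $N$. Write $R(u,v)$ if $uV\cap vW\cap M$ is wide. This relation is invariant, and (S1) gives:

> $(*)$ If $(u_i,v_i)_{i<\omega}$ is indiscernible and $R(u_0,v_0)$ holds, then $R(u_0,v_1)$ and $R(u_1,v_0)$ hold.

Let $(a,b),(a_1,b_1),\dots$ be a Morley sequence of a global coheir of $\mathrm{tp}(a,b/N)$. Let $r$ be the restriction of this coheir to the first variable. By $(*)$, $R(a_1,b)$ holds.

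We construct a Morley sequence $(u_n)$ of $r$ and elements $v_n$ such that
$$(u_i,v_n)\equiv(a,c)\ \text{ for } i<n,\qquad (u_n,v_n)\equiv(a_1,b). \tag{2}$$
Suppose $u_0,\dots,u_{n-1}$ are given. By (1), applied to $Q(a)=\mathrm{tp}(c/Na)$, some $v_n\equiv c$ satisfies the first condition. Give $v_n$ a representative conjugate to that of $b$, and take $u_n\models r|Nu_{<n}v_n$. The second condition holds because $r$ is invariant.

The conditions in (2) are type-definable over $N$. By Ramsey's theorem and compactness, some indiscernible sequence $(u_n,v_n)_n$ satisfies them. For this sequence $R(u_0,v_0)$ holds, so $(*)$ gives $R(u_0,v_1)$. Hence $R(a,c)$ holds. ∎

The second lemma is the main step. Choosing a wide point in the intersection of a type with its translate is also the inductive move in [MOS] and [RF], where it is applied to the auxiliary type. Here we apply it to $p$ itself.

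**Lemma 2.** *Let $p$ be a wide type such that $p$ and $pW$ are medium. Put*
$$D=\{x\in G:\ xV\cap zW\text{ is wide for some }z\in p\}.$$
*If $x\in D$, then every $z\in p$ wide over $x$ witnesses this. Moreover, $\mathrm{Stab}(p)\,D=D$.*

*Proof.* The first assertion is Lemma 1. Let $x\in D$ and $g\in\mathrm{St}(p)$. Choose $z\in p\cap g^{-1}p$ wide over $x$. Then $xV\cap zW$ is wide, and so is its translate $gxV\cap gzW$. Since $gz\in p$, we have $gx\in D$. As $\mathrm{St}(p)$ is symmetric, the result follows. ∎

## 4. Proof of Theorem A

**Step 1: normality and index.** Let $u\equiv v$ lie in $X^2$, and take $c_1,c_2,\dots$ as in (F1). The sets $up$ and $vp$ are wide subsets of $X^3$. By (S1), both $up\cap c_1p$ and $vp\cap c_1p$ are wide. Thus $u^{-1}v\in\mathrm{St}(p)^2$. Since $X^2$ is symmetric, we obtain
$$u\,\sigma(u)^{-1}\in S\qquad\text{for all }u\in X^2,\ \sigma\in\mathrm{Aut}(\mathfrak M/N). \tag{3}$$
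In particular $\mathrm{St}(p)\subseteq pp^{-1}\subseteq S$. So $S$ is generated by the elements $a\sigma(a)^{-1}$ with $a\in p$. For $x\in X$, (3) gives
$$x\cdot a\sigma(a)^{-1}\cdot x^{-1}=(xa)\,\sigma(xa)^{-1}\cdot\sigma(x)\,x^{-1}\in S .$$
Hence $S$ is normal. (This is the usual computation behind the normality of $G^{000}$.)

By (3), each $\sigma$ fixes the generators $xS$ of $G/S$, and so acts trivially on $G/S$. Thus each type lies in one coset of $S$, and $[G:S]\le 2^{|N|+|\mathcal L|}<\kappa$.

If $T\le S$ is invariant of small index, then $T$ has small index in $G$. By (F2), $p^{-1}$ lies in one left coset of $T$. So $pp^{-1}\subseteq T$, and $T=S$.

**Step 2: the description of $S$, and (a).** Apply Lemma 2 with $V=W=p$. Then $D=p\,\mathrm{St}(p)\supseteq p$, so
$$Sp\subseteq D=p\,\mathrm{St}(p)\subseteq ppp^{-1}\subseteq pS=Sp .$$
All these sets are therefore equal. Fix $y\in p$. Since $pp^{-1}\subseteq S$, they equal the single coset $Sy=yS$. This proves (a), and shows that $D=yS\subseteq X^3$.

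Given $s\in S$, choose $z\in p$ wide over $y$ and $ys$. By Lemma 2, $z$ witnesses both $y\in D$ and $ys\in D$. Therefore
$$s=(y^{-1}z)(z^{-1}ys)\in\mathrm{St}(p)^2 .$$
Hence $S=\mathrm{St}(p)^2=(pp^{-1})^2$, which is type-definable over $N$. It is wide because it contains $y^{-1}p$. It is medium by (F3), because $pS\subseteq X^3$.

**Step 3: proof of (b).** Let $q\subseteq S$ be a wide type. Choose $x\in yq$ wide over $y$. Then $x\in D\subseteq X^3$, so $zp\cap xp$ is wide for some $z\in p$. An automorphism taking $z$ to $y$ gives $x'\equiv x$ with $yp\cap x'p$ wide. By Lemma 1, $yp\cap xp$ is wide. Thus $y^{-1}x\in q\cap\mathrm{St}(p)$, and $q\subseteq\mathrm{St}(p)$ by invariance.

**Step 4: proof of (c).** Clearly $pp^{-1}p\subseteq Sp$. Let $x\in Sp$, choose $a\in p$ wide over $x$, and put $q=\mathrm{tp}(x^{-1}a/N)\subseteq S$. The set $p\cap xq$ contains $\mathrm{tp}(a/Nx)$, so it is wide. Hence its left translate $ax^{-1}p\cap aq$ is wide.

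Apply Lemma 2 with $V=p$ and $W=q$, which is allowed since $pq\subseteq pS\subseteq X^3$. The resulting set $D'$ contains $ax^{-1}\in S$, and hence contains $1$. So $p\cap zq\ne\emptyset$ for some $z\in p$. The type $q$ thus meets the invariant set $p^{-1}p$, and is therefore contained in it. It follows that
$$x=a(x^{-1}a)^{-1}\in pp^{-1}p. \qquad ∎$$

**Remark.** The proof uses automorphism invariance and local atomicity of $\mu$ only for subsets of $X^3$.

## 5. Lie cores and Lie models

### Lie cores

Let $G$ be any piecewise hyperdefinable group, and let $S$ be a normal, piecewise type-definable subgroup of small index. In [RF] one takes $S=G^{00}_A$, the smallest subgroup of small index that is piecewise type-definable over $A$. It is normal because its normal core is another such subgroup.

The group $\Gamma=G/S$ is piecewise hyperdefinable, its pieces being the images of those of $G$. The closed sets of its *logic topology* are the piecewise type-definable sets. If $G$ and $S$ are defined over a model $N$, then (F2) shows that every subset of $\Gamma$ is invariant. So parameters from $N$ suffice to define every closed set.

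We use two classical facts.

* A small hyperdefinable set is compact Hausdorff in its logic topology [LP]. On a product of two such sets, the logic topology is therefore the product topology, since it is a compact topology refining a Hausdorff one.
* **Gleason–Yamabe** (see [T]). Let $\Gamma$ be a locally compact Hausdorff group and $U$ a neighbourhood of $1$. There are an open subgroup $\bar H$ and a compact subgroup $\bar K\trianglelefteq\bar H$ such that $\bar K\subseteq U$ and $\bar H/\bar K$ is a Lie group.

By the first fact, type-definable subsets of $\Gamma$ are compact, and multiplication is continuous on the product of any two of them. Translations and inversion are homeomorphisms of $\Gamma$, since they permute the type-definable sets.

A type-definable set $V\subseteq\Gamma$ is *generic* if each piece is covered by finitely many left translates of $V$. Enlarging $V$, we may take it symmetric. A *Yamabe pair* is a pair $S\le K\trianglelefteq H\le G$ such that $H$ and $G\setminus H$ are piecewise type-definable, $K/S$ is type-definable, and $H/K$ is a Lie group in its logic topology. The group $H/K$ is called a *Lie core*.

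**Theorem B.** *Suppose that $\Gamma$ has a symmetric generic set $V$. Then $\Gamma$ is a locally compact Hausdorff group, $V^2$ is a neighbourhood of $1$, and the compact subsets of $\Gamma$ are exactly the type-definable ones. For each neighbourhood $U$ of $1$ there is a Yamabe pair with $K/S\subseteq U$ and $H/K$ connected.*

*Conversely, if $G$ has countably many pieces and has a Yamabe pair, then $\Gamma$ has a generic piece.*

*Proof.* As in Ruzsa's covering lemma, choose $\Delta\ni1$ maximal such that the sets $dV$, for $d\in\Delta$, are pairwise disjoint. Then $\Gamma=\Delta V^2$. A translate $gV$ contains at most one point of $\Delta$, since $d\in gV$ implies $g\in dV$. By genericity, each type-definable set contains only finitely many points of $\Delta$.

A piece $P$ meets $dV^2$ only if $d\in PV^2$, and so for only finitely many $d\in\Delta$. Hence
$$F=\bigcup_{d\in\Delta\setminus\{1\}}dV^2$$
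is closed. Since $1\in\Gamma\setminus F\subseteq V^2$, the set $V^2$ is a compact neighbourhood of $1$.

Multiplication is continuous on the neighbourhood $gV^2\times hV^2$ of any point $(g,h)$, and points are closed. So $\Gamma$ is a locally compact Hausdorff group. A compact set is closed and is covered by finitely many translates of $V^2$, so it is type-definable.

Now apply Gleason–Yamabe, and shrink $\bar H$ to the preimage of the identity component of $\bar H/\bar K$. Then $\bar H$ is clopen and $\bar K$ is type-definable. The quotient topology on $\bar H/\bar K$ is its logic topology, by the definitions. The preimages of $\bar K$ and $\bar H$ in $G$ form the required pair.

For the converse, put $\bar H=H/S$ and $\bar K=K/S$. By Baire's theorem, there is a piece $P$ of $\Gamma$ such that the image of $P\cap\bar H$ in $H/K$ has nonempty interior. Any piece $Q$ is compact, so it meets only finitely many cosets of the open subgroup $\bar H$. Thus finitely many translates of the compact set $Q^{-1}Q\cap\bar H$ cover $Q$. The image of this compact set in $H/K$ is covered by finitely many translates of the image of $P\cap\bar H$. Hence $P\bar K$ is generic, as is any piece containing it. ∎

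For completeness, we recall the usual argument for the *minimal* Lie core [H, RF]. Dividing a connected Lie core by its largest compact normal subgroup gives a connected core with no nontrivial compact normal subgroup. Given two such cores $H_i/K_i$, the subgroup $H=H_1\cap H_2$ is open modulo $S$, so it maps onto both. The image of $K_1\cap H$ in $H_2/K_2$ is compact and normal, hence trivial, and symmetrically. Both cores are therefore canonically isomorphic to $H/(K_1\cap K_2)$.

### Lie models

A *Lie model* is the quotient map $\pi:H\to L=H/K$ of a Yamabe pair in which $K$ itself is type-definable. Two sets are *commensurable* if finitely many left translates of each cover the other. An *approximate subgroup* is a symmetric set $Y$ commensurable with $Y^2$.

Let $A$ be a parameter set with $|A|+|\mathcal L|<\lambda$. Let $G=\bigcup_mX^m$ be piecewise $A$-hyperdefinable with pieces $X^m$, where $X$ is symmetric. We call $X$ a *near-subgroup over $A$* if it is wide for a left-invariant ideal whose restriction to $X^3$ is $A$-invariant, is locally atomic, and satisfies (S1) over $A$.

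**Theorem C.** *Suppose that $X$ is a near-subgroup over $A$ and that $X^n$ is an approximate subgroup. Then $G$ has a connected Lie model $\pi:H\to L=H/K$ with $K\subseteq X^{2n+4}$. For some model $N$ of size at most $|A|+|\mathcal L|$:*

* *(a) $H\cap X^{2n}$ is type-definable over $N$ and commensurable with $X^n$;*
* *(b) $\pi(H\cap X^{2n})$ is a compact neighbourhood of $1$ in $L$;*
* *(c) $H\cap X^{2n+4}$ generates $H$;*
* *(d) $\pi$ is continuous and proper for the logic topology over $N$.*

*Proof.* Choose $N$ of the stated size containing representatives of $A$, and a wide type $p\subseteq X$ over $N$. Theorem A and the remark after it give a normal subgroup $S\subseteq X^4$ of small index, type-definable over $N$.

Every power of $X$ is covered by finitely many translates of $X^n$, so the image $V$ of $X^n$ in $\Gamma=G/S$ is generic. Apply Theorem B with $U=V^2$. Then $K\subseteq X^{2n}S\subseteq X^{2n+4}$, so $K$ is type-definable.

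(a) The subgroup $H/S$ is closed, so $H\cap X^{2n}$ is type-definable over $N$. It is also open, so $X^n$ meets only finitely many cosets $x_iH$, where we take $x_i\in X^n$. Then $X^n\subseteq\bigcup_i x_i(H\cap X^{2n})$. Conversely, finitely many translates of $X^n$ cover $X^{2n}$.

(b) The image of $H\cap X^{2n}$ in $\Gamma$ is $(H/S)\cap V^2$, a compact neighbourhood of $1$. The map $H/S\to L$ is continuous and open.

(c) Since $L$ is connected, the neighbourhood in (b) generates it. So $(H\cap X^{2n})\cup K$ generates $H$.

(d) The preimage of a closed subset of $L$ is closed in $\Gamma$. Its preimage in $G$ is therefore piecewise type-definable over $N$. If the subset is compact, so is its preimage in $\Gamma$, because $K/S$ is compact. Its preimage in $G$ then lies in some $X^mS\subseteq X^{m+4}$. That preimage is thus type-definable over $N$, and hence compact. ∎

**Corollary D (Rough Lie Model Theorem).** *In an $A$-definable group, let $T$ be a subgroup and $X$ a symmetric set normalising $T$, both type-definable over $A$. Suppose that $XT/T$ is a near-subgroup of $\langle X\rangle T/T$ over $A$, and that finitely many left translates of $X^nT$ cover $X^{2n}$. Then $\langle X\rangle T$ has a connected Lie model with $T\subseteq K\subseteq X^{2n+4}T$. It satisfies (a)–(d) with each $X^m$ replaced by $X^mT$, and $\pi(H\cap X^{2n}T)=\pi(H\cap X^{2n})$.*

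*Proof.* Apply Theorem C to $XT/T$ and pull back to $\langle X\rangle T$. Type-definable sets have type-definable preimages, because $T$ is type-definable. The last equality holds because $T\le K$. ∎

## 6. The two-sided variant

The same method proves [RF, Corollary 3.24], the hyperdefinable form of case (B2) of [MOS, Theorem 2.12]. We return to the setting of Section 1.

**Proposition E.** *Suppose that $\mu$ is also invariant under right translations. Let $p$ be a wide type with $p^{-1}pp^{-1}$ medium. Then $S=\mathrm{Stab}(p)$ equals $\mathrm{St}(p)^2=(pp^{-1})^2$. It is wide and has no proper invariant subgroup of small index. Every wide type in $S$ lies in $\mathrm{St}(p)$.*

*Proof.* By (F3) and its mirror image, $pp^{-1}$, $p^{-1}p$ and $p$ are medium. The first argument of Step 1, with $u,v\in p^{-1}$, gives $S=\langle pp^{-1}\rangle$. Its mirror image gives
$$p^{-1}p\subseteq S':=\langle g:p\cap pg\text{ is wide}\rangle .$$
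Fix $y\in p$. Since $y^{-1}pp^{-1}y\subseteq(p^{-1}p)^2$, we have $y^{-1}Sy\subseteq S'$. Put
$$D=\{x:xp\cap z^{-1}p\text{ is wide for some }z\in p\}=p^{-1}\mathrm{St}(p).$$

Lemma 1 also holds when $c^{-1}$, rather than $c$, is wide over $a$ and has medium type: in its proof, use (1) to find $v_n^{-1}$. So any $z\in p$ wide over $x\in D$ is a witness for $x$. If $p\cap pg$ is wide, take such a $z$ in $p\cap pg$. Then $zg^{-1}$ witnesses $gx\in D$. Hence $S'D=D$, and since $y^{-1}\in D$,
$$y^{-1}S\subseteq D\subseteq p^{-1}pp^{-1}.$$

For $s\in S$, a common witness $z$ for $y^{-1}$ and $y^{-1}s$ gives $s=(yz^{-1})(zy^{-1}s)\in\mathrm{St}(p)^2$. Thus $S=\mathrm{St}(p)^2=(pp^{-1})^2$. It is wide because it contains $py^{-1}$. Step 3, with $y^{-1},z^{-1}$ in place of $y,z$, shows that the wide types of $S$ lie in $\mathrm{St}(p)$.

Finally, let $T\le S$ be invariant of small index. Then $p^{-1}\subseteq y^{-1}S$ meets a small number of left cosets of $T$, and so only one by (F2). Hence $pp^{-1}\subseteq T$, and $T=S$. ∎
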